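\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}

\title{How rare can violated squares be?\\ \large A short proof of a theorem of Seshadhri and Vondr\'ak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f:\{0,1\}^n\to\RR$ is submodular exactly when it satisfies one inequality on each square of the hypercube. Seshadhri and Vondr\'ak proved that a function $\eps$-far from submodular violates at least an $\eps^{O(\sqrt n\log n)}$ fraction of these inequalities, and that the fraction can be less than $\eps^{4.8}$, even for $\eps$ as small as $2^{-n/10}$.

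We give a short, self-contained proof of both statements. The second is the harder one. We derive it from a cubic polynomial and one observation: a submodular function that vanishes at the bottom of a cube, at the top, and at the neighbors of the top vanishes everywhere.
\end{abstract}

\section{Introduction}

A set function is submodular if the gain from adding an element never increases as the set grows. Optimization algorithms usually reach such a function through an oracle and take its submodularity on trust. The obvious way to check the oracle is to sample a set and two further elements, and to test the inequality on the four sets they determine. How often does this expose a function that is far from submodular? The main theorem of Seshadhri and Vondr\'ak \cite{SV14} bounds this probability from both sides. The purpose of this paper is to give a simpler proof of it.

\subsection{Our results}

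We write $|x|$ for the Hamming weight of $x\in\{0,1\}^n$ and $\be_i$ for the $i$-th unit vector. Points are ordered coordinatewise, and $[w,u]=\{y:w\le y\le u\}$ is the subcube with \emph{bottom} $w$ and \emph{top} $u$. Linear functions may have a constant term.

\begin{definition}
For $x_i=0$, put $\partial_i f(x)=f(x+\be_i)-f(x)$. The function $f$ is \emph{submodular} if every $\partial_i f$ is non-increasing. Its \emph{distance} to submodularity is the least fraction of points on which it differs from a submodular function. It is \emph{$\eps$-far} if this distance exceeds $\eps$.
\end{definition}

\begin{definition}
For $i\ne j$ and $x_i=x_j=0$, the \emph{square} $[x,x+\be_i+\be_j]$ is \emph{violated} if $\partial_i\partial_j f(x)>0$. The \emph{density} of violated squares is their proportion among all $\binom n2 2^{n-2}$ squares.
\end{definition}

Monotonicity of $\partial_i f$ can be checked edge by edge, so $f$ is submodular if and only if no square is violated. Submodularity survives restriction to a subcube and subtraction of a linear function.

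\begin{theorem}[{\cite[Theorem 1.4]{SV14}}]\label{thm:main}
Fix $\eta\in(0,1)$ and let $n$ be sufficiently large.
\begin{enumerate}
\item If $0<\eps<e^{-5}$, every $\eps$-far function on $\{0,1\}^n$ has density of violated squares at least $\eps^{O(\sqrt n\log n)}$.
\item If $2^{-n/10}\le\eps\le1-\eta$, some $\eps$-far function on $\{0,1\}^n$ has density of violated squares less than $\eps^{4.8}$.
\end{enumerate}
\end{theorem}

By the first part, sampling $(1/\eps)^{O(\sqrt n\log n)}$ random squares is a one-sided test for submodularity.

The statement in \cite{SV14} leaves the upper limit on $\eps$ in the second part implicit. Some limit is necessary, since no function is $1$-far. The examples in \cite{SV14} have distance at most $1/4$, and we add a short argument that reaches every constant below $1$.

\subsection{Where the difficulty lies}

The hard step is to show that a function $f$ with few violated squares is far from \emph{every} submodular function $g$. Certainly $g$ differs from $f$ somewhere on each violated square. The earlier proofs start from such a difference and follow it outward. Positive and negative differences spread in different ways, so each sign needs its own argument.

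We go in the opposite direction. Suppose $f$ is linear on a subcube, and $g$ agrees with $f$ near its two ends. Then $g=f$ on the whole subcube (Lemma~\ref{lem:rigid}). If four such subcubes pass through the four corners of a violated square, $g$ inherits the violation. No signs have to be distinguished, and what remains is to count the ends of subcubes.

\subsection{Previous work}

Parnas, Ron and Rubinfeld \cite{PRR03} raised the problem of testing submodularity, and Seshadhri and Vondr\'ak \cite{SV14} began its study on the hypercube. Our proof of the first part uses their repair, which lowers the function on a cone \cite[Lemmas 2.2 and 2.3]{SV14}. We only streamline it, by making all repairs at once and counting with Hamming balls. Discarding points far from the middle level is a standard step; see for example \cite{BK18}.

For the second part we keep three ingredients of \cite{SV14}: two special coordinates, the pairing of the other coordinates, and the sets called $U_c$ and $W_c$ below. Their proof also needs the submodularity of the distance to a lattice \cite[Lemma 3.1]{SV14} and two propagation arguments, one for each sign (their Lemma 3.7 and a variant of their Lemma 3.6). Here the former gives way to three derivatives of a polynomial, and the latter to Lemma~\ref{lem:rigid}. That lemma is an immediate consequence of diminishing returns. Our contribution is to see that it suffices.

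Palit and Yoshida \cite{PY26} recently proved that every tester needs $2^{\Omega(\sqrt n)}$ queries for small constant $\eps$. For such $\eps$ this is much stronger than the second part of Theorem~\ref{thm:main}. It does not yield the density $2^{-0.48n}$ required at $\eps=2^{-n/10}$. Their construction uses parities of blocks, and subcubes with one free coordinate per block. Such subcubes are central here too, and block parities appear in Section~\ref{sec:blocks}. Their distance proof again separates the two signs, and it adds a second-moment estimate over random labels.

\subsection{Organization}

Sections~\ref{sec:many} and~\ref{sec:few} prove the two parts of Theorem~\ref{thm:main}. The only outside results used are the inequalities of Hoeffding and Sperner. Section~\ref{sec:blocks}, which is not needed for the theorem, shows that the same argument gives far smaller densities. Section~\ref{sec:future} lists open questions.

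\section{Large distance forces many violated squares}\label{sec:many}

Hoeffding's inequality \cite{Hoe63} says that at most a $2e^{-2R^2/n}$ fraction of the points $y\in\{0,1\}^n$ have $\bigl||y|-n/2\bigr|>R$.

\begin{lemma}\label{lem:many}
Let $0<\eps\le1/4$ and $R=\sqrt{n\ln(1/\eps)}$. If $f$ is $\eps$-far, its density of violated squares is at least $\eps\,(n+1)^{-R-2}$.
\end{lemma}

\begin{proof}
Give each violated square $\sigma=[x,x']$ a cone pointing away from the middle level. If $|x|\le n/2$, take $\{y:y\le x\}$, with apex $x$. Otherwise take $\{y:y\ge x'\}$, with apex $x'$. The indicator $\chi_\sigma(y)$ of the cone is, respectively,
\[
\prod_{\ell:\,x_\ell=0}(1-y_\ell)\qquad\text{or}\qquad\prod_{\ell:\,x'_\ell=1}y_\ell .
\]
Applying $\partial_i\partial_j$ to such a product either gives $0$ or deletes two factors. So the second derivatives of $\chi_\sigma$ are nonnegative on all squares, and equal to $1$ on $\sigma$. Hence $g=f-M\sum_\sigma\chi_\sigma$ is submodular for large $M$.

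A point $y$ with $g(y)\ne f(y)$ lies in a cone, and its Hamming distance from the apex is at most $\bigl||y|-n/2\bigr|$. This quantity exceeds $R$ for at most a $2\eps^2\le\eps/2$ fraction of all points. A ball of radius $R$ has at most $(n+1)^R$ points. So if there are $V$ violated squares, then
\[
\eps<\eps/2+V(n+1)^R\,2^{-n}.
\]
The claim follows, since there are at most $n^22^n/8$ squares.
\end{proof}

For $\eps<e^{-5}$ we have $R+2\le3\sqrt n\ln(1/\eps)$. The density is therefore at least $\eps^{1+3\sqrt n\ln(n+1)}$, which is the first part of Theorem~\ref{thm:main}.

\section{Far functions with few violated squares}\label{sec:few}

\subsection{The two ends of a subcube}

\begin{lemma}\label{lem:rigid}
Let $h$ be submodular on $[w,u]$. If $h$ vanishes at $w$, at $u$, and at all neighbors of $u$ in $[w,u]$, then $h$ vanishes on $[w,u]$.
\end{lemma}

\begin{proof}
For every edge $(y,y+\be_i)$ of the subcube, $\partial_ih(y)\ge\partial_ih(u-\be_i)=0$. Thus $h$ is non-decreasing, and $0=h(w)\le h(y)\le h(u)=0$ for all $y\in[w,u]$.
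\end{proof}

\subsection{A cubic polynomial}

\paragraph{Construction.}
Let $k\ge0$, and group the coordinates of $x\in\{0,1\}^{4k}$ into $2k$ pairs. Let
\[
D(x)=\sum_{p=1}^{2k}\bigl(x_{2p-1}+x_{2p}-2x_{2p-1}x_{2p}\bigr)
\]
be the number of pairs equal to $01$ or $10$. With two more bits $a,b$, define
\[
F_k(a,b,x)=ab+(1-ab)D(x)-(a+b)|x| .
\]

\begin{lemma}\label{lem:squares}
The violated squares of $F_k$ are the $4^k$ squares $\{(a,b,c):a,b\in\{0,1\}\}$ with $D(c)=0$.
\end{lemma}

\begin{proof}
We have $\partial_a\partial_bF_k=1-D(x)$, which is positive exactly when $D(x)=0$. Let $i,j$ be coordinates of $x$. Since $\partial_iD=\pm1$, we have $\partial_a\partial_iF_k=-b\,\partial_iD-1\le0$, and likewise with $a$ and $b$ exchanged. Finally, $\partial_i\partial_jF_k$ is $-2(1-ab)\le0$ if $i,j$ form a pair, and $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:far}
The distance of $F_k$ to submodularity is at least $\delta_k=\dfrac{(3/4)^k}{8(4k+1)^2}$.
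\end{lemma}

\begin{proof}
Let $g$ be submodular and differ from $F_k$ at $m$ points. Call $x$ \emph{marked} if $g(a,b,x')\ne F_k(a,b,x')$ for some $a,b$ and some $x'$ equal or adjacent to $x$. At most $(4k+1)m$ points are marked. We claim:
\begin{quote}
$(*)$ If all four functions $F_k(a,b,\cdot)$ are linear on $[w,u]$, and $D(c)=0$ for some $c\in[w,u]$, then $w$ or $u$ is marked.
\end{quote}
Otherwise Lemma~\ref{lem:rigid} applies to each $g(a,b,\cdot)-F_k(a,b,\cdot)$. Then $g=F_k$ on the violated square at $c$, which is impossible.

Let $c$ be any of the $\binom{2k}k$ points with $k$ pairs $00$ and $k$ pairs $11$. Define two sets of $3^k$ points each:
\begin{itemize}
\item $U_c$ arises from $c$ by replacing each pair $00$ with any of $00,01,10$;
\item $W_c$ arises from $c$ by replacing each pair $11$ with any of $11,01,10$.
\end{itemize}
For any $w\in W_c$ and $u\in U_c$, the subcube $[w,u]$ contains $c$ and has at most one free coordinate in each pair. So $D$ is linear on it, and $(*)$ applies. Hence all of $U_c$ is marked or all of $W_c$ is marked.

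A point of $U_c$ determines $c$ through its pairs $11$, and a point of $W_c$ determines $c$ through its pairs $00$. So no point lies in more than two of these sets, and
\[
(4k+1)\,m\ \ge\ \frac12\binom{2k}k3^k\ \ge\ \frac{12^k}{2(2k+1)} .
\]
As the domain has $4\cdot16^k$ points, the lemma follows.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main} for $\eps<1/8$]
Since $\delta_0=1/8$ and $\delta_k\to0$, there is a largest $k$ with $\delta_k>\eps$. From $(3/4)^k>2^{-n/10}$ we get $4k<0.97n$, so $4k+2\le n$ for large $n$.

View $F_k$ as a function $f$ of $n$ variables that ignores $n-4k-2$ of them. Applying Lemma~\ref{lem:far} to each setting of the ignored variables shows that $f$ is $\eps$-far. No square in an ignored direction is violated. So by Lemma~\ref{lem:squares} the density of violated squares is
\[
\frac{4^k\,2^{n-4k-2}}{\binom n2 2^{n-2}}=\frac{4^{-k}}{\binom n2}.
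\]
The inequality $3^{12}>2^{19}$ is equivalent to $(3/4)^{4.8}>1/4$. Hence the positive sequence $4^j\delta_{j+1}^{4.8}$ tends to infinity, and is bounded below by an absolute constant $\gamma>0$. Once $\binom n2>1/\gamma$,
\[
\eps^{4.8}\ \ge\ \delta_{k+1}^{4.8}\ \ge\ \gamma\,4^{-k}\ >\ \frac{4^{-k}}{\binom n2}. \qedhere
\]
\end{proof}

\subsection{Distances close to one}

For large $\eps$ it is enough that the density tend to $0$. Sperner's theorem \cite{Spe28} says that an antichain occupies at most a $\binom d{\lfloor d/2\rfloor}2^{-d}\le1/\sqrt d$ fraction of $\{0,1\}^d$.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main} for $1/8\le\eps\le1-\eta$]
Let $r=\lceil4/\eta^2\rceil$, and let $f(x,y)=|x|\,|y|$ for $x\in\{0,1\}^r$ and $y\in\{0,1\}^{n-r}$. The density of violated squares is $r(n-r)/\binom n2$, which is below $8^{-4.8}$ for large $n$.

Let $g$ be submodular, and let $S$ be the set where $g=f$. For $x<x'$, the difference $g(x',y)-g(x,y)$ is non-increasing in $y$, whereas $f(x',y)-f(x,y)$ is strictly increasing. So the points $y$ with $(x,y),(x',y)\in S$ form an antichain. There are at most $4^r$ such antichains, and for $y$ outside all of them, $\{x:(x,y)\in S\}$ is itself an antichain. Thus $|S|2^{-n}\le4^r/\sqrt{n-r}+1/\sqrt r<\eta$ for large $n$, and $f$ is $(1-\eta)$-far.
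\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{From pairs to longer blocks}\label{sec:blocks}

We now replace pairs by longer blocks, using their parities and a concave correction as in \cite{PY26}. The argument above then matches Lemma~\ref{lem:many} up to a factor $\log n$ in the exponent.

\begin{proposition}\label{prop:blocks}
For large $n$ and $2^{-n}\le\eps\le n^{-3}$, some $\eps$-far function on $\{0,1\}^n$ has density of violated squares $2^{-\Omega(\sqrt{n\ln(1/\eps)})}$.
\end{proposition}

\begin{proof}
Put $L=\ln(1/\eps)$ and $s=\lceil\sqrt{n/L}\,\rceil$, and let $t$ be the largest even integer at most $\frac14\sqrt{nL}$. Then $N=st\le n/2$ and $t/s\le L/4$. Split $x\in\{0,1\}^N$ into blocks $x^1,\dots,x^t$ of length $s$. Let $D(x)$ count the blocks of odd weight, and set
\[
F(a,b,x)=ab+(1-ab)D(x)-(a+b)|x|-\sum_{p=1}^t|x^p|^2 .
\]
Within a block, $\partial_i\partial_jF\le2(1-ab)-2\le0$. The other second derivatives are as in Lemma~\ref{lem:squares}. So $F$ has one violated square for each of the $2^{N-t}$ zeros of $D$, and no others. After adding ignored variables, the density is $2^{-t}/\binom n2$.

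Let $g$ be submodular, and mark points as in Lemma~\ref{lem:far}. Consider the subcubes that have exactly one free coordinate in each block and exactly half of their fixed coordinates equal to $1$. There are at least $s^t2^{N-t}/(N+1)$ of them. Each contains a zero of $D$, and every $F(a,b,\cdot)$ is linear on it. By the proof of $(*)$, each has a marked top or bottom.

A top $u$ has weight $t(s+1)/2$. By the AM--GM inequality, it is the top of $\prod_p|u^p|\le((s+1)/2)^t$ of these subcubes. Counting zeros gives the same bound for bottoms, and no point is both a top and a bottom. So at least $2^N(1+1/s)^{-t}/(N+1)$ points are marked. The distance is therefore at least
\[
\frac{e^{-t/s}}{4(N+1)^2}\ \ge\ \frac{\eps^{1/4}}{4n^2}\ >\ \eps . \qedhere
\]
\end{proof}

\section{Future work}\label{sec:future}

\noindent 1. \emph{The logarithmic factor.} Which of Lemma~\ref{lem:many} and Proposition~\ref{prop:blocks} is closer to the truth? The corresponding question for arbitrary testers is posed in \cite{PY26}.

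\medskip
\noindent 2. \emph{Constant distance.} Marking neighbors costs a factor of order $n$ in the distance. Is there an equally short argument that gives density $2^{-\Omega(\sqrt n)}$ at constant distance, as follows from \cite{PY26}?

\begin{thebibliography}{PRR03}

\bibitem[BK18]{BK18}
U.~Bhaskar and G.~Kumar.
Partial function extension with applications to learning and property testing.
arXiv:1812.05821, 2018.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.

\bibitem[PRR03]{PRR03}
M.~Parnas, D.~Ron and R.~Rubinfeld.
On testing convexity and submodularity.
\emph{SIAM J. Comput.} 32(5):1158--1184, 2003.

\bibitem[PY26]{PY26}
D.~Palit and Y.~Yoshida.
Submodularity is barely testable.
arXiv:2611.02374, 2026.

\bibitem[Spe28]{Spe28}
E.~Sperner.
Ein Satz \"uber Untermengen einer endlichen Menge.
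\emph{Math. Z.} 27:544--548, 1928.

\bibitem[SV14]{SV14}
C.~Seshadhri and J.~Vondr\'ak.
Is submodularity testable?
\emph{Algorithmica} 69(1):1--25, 2014.
Statement numbers refer to arXiv:1008.0831 (2010).

\end{thebibliography}

\end{document}
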